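\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

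\title{Coarse Ricci curvature of weighted manifolds\\ by differentiation of ball averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arnaudon, Li and Petko which recovers the generalized Ricci tensor of a weighted Riemannian manifold from the 1-Wasserstein distance between weighted measures on nearby geodesic balls. We differentiate the ball average of a Lipschitz function with respect to the centre of the ball. After one integration by parts, the same formula gives the upper and the lower bound, and no transport map is needed.
\end{abstract}

\tableofcontents

\section{Introduction and result}

Curvature measures how far a Riemannian metric is from being Euclidean. In normal coordinates the Riemann tensor gives the quadratic term of the metric, and the Ricci tensor gives the quadratic term of the volume density. We show that this description leads directly to the cost of transporting one small geodesic ball to another.

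We first fix conventions, referring to \cite{Sak96} for background. Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n$, with distance $d$ and Levi-Civita connection $\nabla$. We use the signs
$$
R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]},\qquad
\Ric(v,v)=\sum_{i=1}^n\la R(v,e_i)e_i,v\ra ,
$$
where $(e_i)$ is an orthonormal basis. Given a smooth potential $V:M\to\R$, the generalized Ricci tensor, which goes back to Bakry and \'Emery \cite{BE85}, is normalized here as
$$
\Ric^V:=\Ric+2\,\Hess\, V .
$$
The distance $W_1(\mu,\nu)$ is the infimum of the mean of $d$ over all couplings of the probability measures $\mu$ and $\nu$. If both are carried by a compact set $S$, the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Vil03} states that
\begin{equation}\label{eq:duality}
W_1(\mu,\nu)=\sup\Big\{\int f\,d\nu-\int f\,d\mu\;:\; f:S\to\R \text{ is 1-Lipschitz for } d\Big\}.
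\end{equation}

Von Renesse and Sturm \cite{vRS05} characterized lower Ricci bounds by contraction in Wasserstein distance. Ollivier \cite[Example 7 and Section 8]{Oll09} recovered the value of the Ricci curvature from the $W_1$ distance between uniform measures on small balls. He couples the balls by parallel transport and expands the length of each displacement using the Jacobi equation. This argument is revisited by Garc\'ia Trillos and Weber \cite{GTW23}. Arnaudon, Li and Petko \cite{ALP25} extended the result to weighted manifolds, by correcting the parallel transport map and estimating the density of the transported measure.

The recent Lorentzian analogues are also proved with transport maps. Barton, Borza and R\"ohrig \cite{BBR26} adapt the scheme of \cite{ALP25}, while Braun and Li \cite{BL26} construct their map by a flow of Moser type \cite{Mos65}.

We work instead with the velocity field of a curve of measures. This is the Eulerian point of view of Otto and Westdickenberg \cite{OW05}. Gigli and Mantegazza \cite{GM14} used it to find the Ricci tensor in the $W_2$ speed of heat kernels whose centre moves along a geodesic. The passage between gradient estimates for an averaging operator and Wasserstein bounds is also well known, see \cite{vRS05,Oll09,Kuw10}. What makes this route short for balls is that, in normal coordinates, a sufficiently accurate velocity field is an explicit quadratic polynomial.

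\subsection*{Main result}

For $x\in M$ and $\eps>0$ let $B_\eps(x)$ be the open geodesic ball, and set
$$
d\nu_x^\eps:=\frac{\mathbf 1_{B_\eps(x)}\,e^{-V}\,d\vol}{\int_{B_\eps(x)}e^{-V}\,d\vol}.
$$
The first expansion below is \cite[Theorem 1.1]{ALP25}. The second is the slightly sharper form that our proof produces.

\begin{theorem}\label{thm:main}
Let $x_0\in M$, let $v\in T_{x_0}M$ be a unit vector, and put $\gamma(t):=\exp_{x_0}(tv)$ and $y:=\gamma(\delta)$. For all sufficiently small $\delta,\eps>0$,
\begin{equation}\label{eq:main}
W_1(\nu_{x_0}^\eps,\nu_y^\eps)=\delta\Big(1-\frac{\eps^2}{2(n+2)}\Ric^V_{x_0}(v,v)\Big)+O(\delta^2\eps^2)+O(\delta\eps^3).
\end{equation}
More precisely,
\begin{equation}\label{eq:sharp}
W_1(\nu_{x_0}^\eps,\nu_y^\eps)=\delta-\frac{\eps^2}{2(n+2)}\int_0^\delta\Ric^V(\dot\gamma(t),\dot\gamma(t))\,dt+O(\delta^3\eps^2)+O(\delta\eps^3).
\end{equation}
\end{theorem}

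In particular, the coarse curvature $\kappa_\eps(x_0,y):=1-W_1(\nu_{x_0}^\eps,\nu_y^\eps)/d(x_0,y)$ satisfies
$$
\lim_{\eps,\delta\to0}\frac{2(n+2)}{\eps^2}\,\kappa_\eps(x_0,y)=\Ric_{x_0}(v,v)+2\,\Hess_{x_0}V(v,v).
$$
In \cite[Section 4]{ALP25} this limit is applied to random geometric graphs. We do not revisit that application.

\begin{remark}\label{rem:small}
No relation between $\delta$ and $\eps$ is assumed. The smallness threshold and the constants in $O(\cdot)$ are uniform over all unit vectors $v$ and all $x_0$ in a given compact set $K$. Throughout, centres of balls lie in a fixed compact neighbourhood of $K$, on which $3\eps$ is less than the injectivity radius. Unless stated otherwise, constants depend only on $g$ and $V$ near this set.
\end{remark}

\begin{remark}
Two ingredients are borrowed from the earlier proofs. The test function for the lower bound, a signed distance to a hypersurface, is Ollivier's. The profile $\frac12(\eps^2-|w|^2)$ in Definition \ref{def:X} appears in the transport map of \cite[Section 3.2]{ALP25}, where it compensates for the weight. Here it compensates for the weight and the Riemannian volume density together.

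We use no result of those papers. Their distance expansions along geodesic variations, the Jacobian of the transport map and the comparisons between push-forward measures have no counterpart below. Curvature enters only through the classical expansion \eqref{eq:metric} of the metric.
\end{remark}

Section \ref{sec:geometry} contains two geometric lemmas. Section \ref{sec:wasserstein} differentiates the ball averages and deduces Theorem \ref{thm:main}.

\section{Normal coordinate estimates}\label{sec:geometry}

\begin{notation}
Given $x\in M$, we identify a point $\exp_x w$ near $x$ with $w\in T_xM$, and regard vectors of $T_xM$ as constant vector fields. The symbols $\la\cdot,\cdot\ra$, $|\cdot|$, $\dv$ and $dw$ refer to the Euclidean structure of $T_xM$. The symbols $g$, $\|\cdot\|$ and $\nabla$ refer to the Riemannian metric. In these coordinates $B_\eps(x)$ is $D:=\{|w|<\eps\}$, and $e^{-V}d\vol=\rho\,dw$ with $\rho:=e^{-V}\sqrt{\det(g_{ij})}$.
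\end{notation}

Riemann's expansion \cite[Chap.~II]{Sak96} says that a vector $\xi$ based at $w$ has squared length
\begin{equation}\label{eq:metric}
\|\xi\|^2=|\xi|^2-\tfrac13\la R_x(\xi,w)w,\xi\ra+O(|w|^3|\xi|^2).
\end{equation}
Taking the trace of the quadratic term gives $\log\det(g_{ij})=-\frac13\Ric_x(w,w)+O(|w|^3)$. The Euclidean Hessian of $-\log\rho$ at the origin is therefore
$$
H:=\Hess_xV+\tfrac13\Ric_x ,
$$
which we view as a symmetric endomorphism of $T_xM$. Taylor's formula then gives, for a unit vector $v\in T_xM$,
\begin{equation}\label{eq:density}
\partial_v\log\rho(w)=-\la\nabla V(x),v\ra-\la Hv,w\ra+O(|w|^2).
\end{equation}

\subsection{Moving ball estimate}

To first order, moving the centre of a geodesic ball is a Euclidean translation in normal coordinates.

\begin{lemma}\label{lem:ball}
Let $v\in T_xM$ be a unit vector and, for $|t|<\eps$, let $D_t:=\exp_x^{-1}B_\eps(\exp_x tv)$. For every Lipschitz function $\phi$ on $\{|w|<2\eps\}$,
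$$
\frac{d}{dt}\Big|_{t=0}\int_{D_t}\phi\,dw=\int_D\partial_v\phi\,dw .
$$
\end{lemma}

\begin{proof}
In this proof $\eps$ and $\phi$ are fixed, and constants may depend on them. Both $D_t$ and $D+tv$ lie in $\{|w|<2\eps\}$. The squared distance is smooth near the diagonal, and the gradient of $d(\cdot,z)^2$ at $x$ is $-2\exp_x^{-1}z$. Hence, uniformly for $|w|\leq2\eps$,
$$
d(\exp_x tv,\exp_x w)^2=|w|^2-2t\la v,w\ra+O(t^2)=|w-tv|^2+O(t^2).
$$
So $D_t$ and $D+tv$ differ only within a shell $\big||w-tv|^2-\eps^2\big|\leq Ct^2$, whose volume is $O(t^2)$. It follows that
$$
\int_{D_t}\phi\,dw=\int_D\phi(w+tv)\,dw+O(t^2).
$$
We may differentiate under the last integral by Rademacher's theorem and dominated convergence.
\end{proof}

\subsection{Signed distance estimate}

The lower bound requires a 1-Lipschitz function whose gradient has unit length and is almost constant near $\gamma$.

\begin{lemma}\label{lem:u}
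There is $r>0$ such that, for $x_0\in K$ and $\gamma$ as in Theorem \ref{thm:main}, some smooth function $u$ on $B_{3r}(x_0)$ has the following properties. It satisfies $\|\nabla u\|=1$, it is 1-Lipschitz on $\overline{B_r(x_0)}$, and in normal coordinates at $\gamma(t)$,
\begin{equation}\label{eq:gradu}
\nabla u(w)=\dot\gamma(t)+O(t|w|+|w|^2)\qquad (0\leq t\leq r,\ |w|\leq r).
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the image under $\exp_{x_0}$ of a small disc about the origin in $v^\perp$, and let $N$ be its unit normal with $N(x_0)=v$. The map $\Phi(p,s):=\exp_p(sN(p))$ on $E\times\R$ is a local diffeomorphism at $(x_0,0)$, so we can define the signed distance $u$ near $x_0$ by $u(\Phi(p,s)):=s$. The construction is smooth in $(x_0,v)$, which ranges over a compact set. Thus $u$ is defined on a ball $B_{3r}(x_0)$ of uniform radius, with uniform bounds on its first three derivatives.

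The curves $s\mapsto\Phi(p,s)$ are unit speed geodesics. For a coordinate field $\partial_i$ on $E$, the product $g(\partial_s\Phi,\partial_i\Phi)$ vanishes at $s=0$ and has $s$-derivative $\frac12\partial_i\|\partial_s\Phi\|^2=0$. These geodesics are therefore orthogonal to the level sets of $u$, and $\nabla u=\partial_s\Phi$. In particular $\|\nabla u\|=1$ and $\nabla u(\gamma(t))=\dot\gamma(t)$. The Lipschitz bound follows, since a minimizing geodesic between points of $\overline{B_r(x_0)}$ stays in $B_{3r}(x_0)$.

At $x_0$ we have $\Hess\,u(v,\cdot)=\frac12d\|\nabla u\|^2=0$. We also have $\Hess\,u(\xi,\xi)=0$ for $\xi\perp v$, because $u$ vanishes along the geodesic $s\mapsto\exp_{x_0}(s\xi)$. So $\Hess_{x_0}u=0$, and hence $\Hess_{\gamma(t)}u=O(t)$. At the origin of normal coordinates, covariant and ordinary first derivatives agree, so \eqref{eq:gradu} is Taylor's formula for $\nabla u$.
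\end{proof}

\section{Wasserstein distance estimates}\label{sec:wasserstein}

\subsection{An approximate velocity field}

Fix $x$ and a unit vector $v\in T_xM$. By Lemma \ref{lem:ball}, the constant field $v$ moves the boundary of the ball correctly. It does not move the mass correctly, because its weighted divergence \eqref{eq:density} is not constant. We remove the linear term of \eqref{eq:density} by a correction that vanishes on the boundary.

\begin{definition}\label{def:X}
On $\overline D$, set
$$
q(w):=\tfrac12(\eps^2-|w|^2),\qquad X(w):=v-q(w)\,Hv .
$$
\end{definition}

\begin{proposition}\label{prop:derivative}
For every 1-Lipschitz function $f$ on $B_{2\eps}(x)$,
$$
\frac{d}{dt}\Big|_{t=0}\int f\,d\nu^\eps_{\exp_x tv}=\int df(X)\,d\nu_x^\eps+O(\eps^3),
$$
with a constant independent of $f$.
\end{proposition}

\begin{proof}
Adding a constant to $f$ changes neither side, so assume $\int f\,d\nu_x^\eps=0$. Then $|f|\leq2\eps$ on $D$. The average to be differentiated is $\int_{D_t}f\rho\,dw\big/\int_{D_t}\rho\,dw$, and its numerator vanishes at $t=0$. Writing $Z:=\int_D\rho\,dw$, Lemma \ref{lem:ball} shows that the derivative exists and equals
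$$
\frac1Z\int_D\dv(f\rho\,v)\,dw=\frac1Z\int_D\dv(f\rho X)\,dw=\int df(X)\,d\nu_x^\eps+\int f\,\frac{\dv(\rho X)}{\rho}\,d\nu_x^\eps .
$$
The first equality holds because the Lipschitz field $f\rho\,(v-X)$ vanishes on $\partial D$. Now $\dv X=\la Hv,w\ra$ and $X=v+O(\eps^2)$, so by \eqref{eq:density},
$$
\frac{\dv(\rho X)}{\rho}=\la Hv,w\ra+\partial_v\log\rho+O(\eps^2)=-\la\nabla V(x),v\ra+O(\eps^2).
$$
The constant integrates to zero against $f\,d\nu_x^\eps$, and the remainder contributes $O(\eps^3)$.
\end{proof}

The generalized Ricci tensor appears in the mean length of $X$.

\begin{lemma}\label{lem:speed}
We have
$$
\int\|X\|\,d\nu_x^\eps=1-\frac{\eps^2}{2(n+2)}\Ric^V_x(v,v)+O(\eps^3).
$$
\end{lemma}

\begin{proof}
Inserting $X$ in \eqref{eq:metric} and taking the square root gives
$$
\|X(w)\|=1-q(w)\la Hv,v\ra-\tfrac16\la R_x(v,w)w,v\ra+O(\eps^3).
$$
The two middle terms are $O(\eps^2)$, and $\rho=\rho(0)(1+O(\eps))$ on $D$. Up to $O(\eps^3)$, we may thus average them with the uniform probability on $D$ instead of $\nu_x^\eps$. Under that probability $|w|^2$ has mean $n\eps^2/(n+2)$, so by symmetry $w_iw_j$ has mean $\delta_{ij}\,\eps^2/(n+2)$. Consequently $q$ has mean $\eps^2/(n+2)$, and $\la R_x(v,w)w,v\ra$ has mean $\Ric_x(v,v)\,\eps^2/(n+2)$. It remains to note that $H+\frac16\Ric_x=\frac12\Ric^V_x$.
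\end{proof}

\subsection{Upper and lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r$ and $u$ from Lemma \ref{lem:u}, let $S:=\overline{B_r(x_0)}$, and assume $\delta+2\eps\leq r$. Write $\nu_t:=\nu^\eps_{\gamma(t)}$, and let $X_t$ be the field of Definition \ref{def:X} for the point $\gamma(t)$ and the vector $\dot\gamma(t)$. By Lemma \ref{lem:speed},
\begin{equation}\label{eq:L}
L:=\int_0^\delta\!\!\int\|X_t\|\,d\nu_t\,dt=\delta-\frac{\eps^2}{2(n+2)}\int_0^\delta\Ric^V(\dot\gamma,\dot\gamma)\,dt+O(\delta\eps^3).
\end{equation}
Let $f$ be 1-Lipschitz on $S$. By Proposition \ref{prop:derivative}, the function $t\mapsto\int f\,d\nu_t$ is differentiable at every point of $[0,\delta]$ with bounded derivative. It is therefore the integral of its derivative, and uniformly in $f$,
\begin{equation}\label{eq:key}
\int f\,d\nu_\delta-\int f\,d\nu_0=\int_0^\delta\!\!\int df(X_t)\,d\nu_t\,dt+O(\delta\eps^3).
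\end{equation}

For the upper bound, note that $df(X_t)\leq\|X_t\|$ almost everywhere. Hence \eqref{eq:duality} and \eqref{eq:key} give
$$
W_1(\nu_0,\nu_\delta)\leq L+O(\delta\eps^3).
$$

For the lower bound, take $f=u$. In normal coordinates at $\gamma(t)$ we have $X_t=\dot\gamma(t)+O(\eps^2)$, so \eqref{eq:gradu} gives $\|X_t-\nabla u\|=O(\delta\eps+\eps^2)$ on $B_\eps(\gamma(t))$. Since $\|\nabla u\|=1$, only the square of this error matters:
$$
du(X_t)=\tfrac12\big(1+\|X_t\|^2\big)-\tfrac12\|X_t-\nabla u\|^2\geq\|X_t\|-O(\delta^2\eps^2+\eps^4).
$$
Hence \eqref{eq:duality} and \eqref{eq:key} give
$$
W_1(\nu_0,\nu_\delta)\geq L-O(\delta^3\eps^2+\delta\eps^3).
$$

The two bounds and \eqref{eq:L} prove \eqref{eq:sharp}. Finally, $\Ric^V(\dot\gamma(t),\dot\gamma(t))=\Ric^V_{x_0}(v,v)+O(t)$, which turns \eqref{eq:sharp} into \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{GTW23}

\bibitem[ALP25]{ALP25}
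M.~Arnaudon, X.-M. Li and B.~Petko.
Coarse Ricci curvature of weighted Riemannian manifolds.
\emph{Trans. Amer. Math. Soc.} 378(9):6353--6399, 2025. arXiv:2303.04228.

\bibitem[BBR26]{BBR26}
J.~Barton, S.~Borza and J.~R\"ohrig.
Ollivier-Ricci curvature for causal sets.
arXiv:2606.04910, 2026.

\bibitem[B\'E85]{BE85}
D.~Bakry and M.~\'Emery.
Diffusions hypercontractives.
In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, pages 177--206. Springer, 1985.

\bibitem[BL26]{BL26}
M.~Braun and X.-M. Li.
Timelike Ollivier--Ricci curvature.
arXiv:2609.18664, 2026.

\bibitem[GM14]{GM14}
N.~Gigli and C.~Mantegazza.
A flow tangent to the Ricci flow via heat kernels and mass transport.
\emph{Adv. Math.} 250:74--104, 2014.

\bibitem[GTW23]{GTW23}
N.~Garc\'ia Trillos and M.~Weber.
Continuum limits of Ollivier's Ricci curvature on data clouds: pointwise consistency and global lower bounds.
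arXiv:2307.02378, 2023.

\bibitem[Kuw10]{Kuw10}
K.~Kuwada.
Duality on gradient estimates and Wasserstein controls.
\emph{J. Funct. Anal.} 258(11):3758--3774, 2010.

\bibitem[Mos65]{Mos65}
J.~Moser.
On the volume elements on a manifold.
\emph{Trans. Amer. Math. Soc.} 120:286--294, 1965.

\bibitem[Oll09]{Oll09}
Y.~Ollivier.
Ricci curvature of Markov chains on metric spaces.
\emph{J. Funct. Anal.} 256(3):810--864, 2009.

\bibitem[OW05]{OW05}
F.~Otto and M.~Westdickenberg.
Eulerian calculus for the contraction in the Wasserstein distance.
\emph{SIAM J. Math. Anal.} 37(4):1227--1255, 2005.

\bibitem[Sak96]{Sak96}
T.~Sakai.
\emph{Riemannian Geometry}.
Transl. Math. Monogr. 149. Amer. Math. Soc., 1996.

\bibitem[Vil03]{Vil03}
C.~Villani.
\emph{Topics in Optimal Transportation}.
Grad. Stud. Math. 58. Amer. Math. Soc., 2003.

\bibitem[vRS05]{vRS05}
M.-K. von Renesse and K.-T. Sturm.
Transport inequalities, gradient estimates, entropy, and Ricci curvature.
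\emph{Comm. Pure Appl. Math.} 58(7):923--940, 2005.

\end{thebibliography}

\end{document}
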